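\documentclass[leqno]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb,amsthm,amsmath,mathtools,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\width}{w}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator*{\argmin}{argmin}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\set{\{}{\}}

\title{Minimax Counterfactuals with\\ Correlated Error in Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Panel data estimators of treatment effects impute a counterfactual by error-in-variables regression.
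We find the minimax rate of this imputation when factors may be weak and the correlation of the noise is unknown.
The rate is an explicit function of two gaussian widths. It holds for general convex sets of unit and time weights,
at all sample sizes and factor strengths, and is sharp up to a constant that depends only on the number of factors.
For one treated cell in an $n \times n$ panel with diffuse weights it is $n^{-1/4}$,
although either strong factors or independent noise would give $n^{-1/2}$.
It yields a necessary and sufficient condition for asymptotically unbiased normal inference.
In the classical synthetic control design with gaussian noise,
a randomly perturbed least squares estimator is valid whenever this condition holds.
\end{abstract}

\section{Introduction}

The synthetic control method \citep{abadie2010} and its relatives regress one noisy trajectory on others,
hoping to balance the latent factors beneath them. Two complications are hard to rule out in applications.
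Some factors may be weak, and the noise may be correlated over time and across units in a way we do not know.
\citet{hirshberg2021} gave sufficient conditions for the synthetic control estimator to be asymptotically normal
in the presence of weak factors. Those conditions require autocorrelation to vanish,
and valid inference requires in addition that the bias of an oracle estimator be negligible.
This leaves a basic question: with weak factors and correlated noise,
when can \emph{any} method deliver the usual confidence interval?

We answer it in the following model. Rows are periods, columns are units, and we observe
\begin{equation}
\label{eq:model}
\begin{pmatrix} X & y \\ x_e' & y_e \end{pmatrix}
= \begin{pmatrix} A & b \\ a_e' & b_e + \tau \end{pmatrix}
+ \begin{pmatrix} \varepsilon & \nu \\ \varepsilon_e' & \nu_e \end{pmatrix}.
\end{equation}
The $n \times p$ block $X$ holds the pre-treatment outcomes of the controls.
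The last column is a treated unit, or an average of several, and the last row is a post-treatment period, or an average of several.
The signal is deterministic, and there are unknown unit weights $\theta^\star$ and time weights $\lambda^\star$,
in known convex sets $\Theta$ and $\Lambda$, with
\begin{equation}
\label{eq:weights}
b = A\theta^\star, \qquad a_e = A'\lambda^\star, \qquad b_e = \lambda^{\star\prime} A \theta^\star .
\end{equation}
An estimate $\hat b_e$ of the counterfactual mean gives an estimate $\hat\tau = y_e - \hat b_e$ of the treatment effect.

\paragraph{The Minimax Rate.}
Let $\Theta$ and $\Lambda$ have radii $\rho$ and $\kappa$ and gaussian widths $\width(\Theta)$ and $\width(\Lambda)$.
Let $\varepsilon$, $\varepsilon_e$, and $\nu$ have noise levels $1$, $\sigma_e$, and $\sigma_\nu$, with unknown correlations.
If there are boundedly many factors and each has strength at least $s \ge 0$, we show that the minimax rate for $b_e$ is
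\[ \sigma_e \rho + \sigma_\nu \kappa + \frac{\Delta^2}{\max(\Delta, s)}
\quad \text{ where } \quad \Delta^2 = \kappa\sigma_e \width^2(\Theta) + \rho\sigma_\nu \width^2(\Lambda). \]

\paragraph{The Limits of Inference.}
Normal inference on $\tau$ is possible exactly when the last term is negligible relative to the noise in $y_e$.
Take $p_e$ treated units, $n_e$ post-treatment periods, diffuse weights, and no assumption on factor strength.
The condition is then $n_e p_e^2 \ll n$ and $n_e^2 p_e \ll p$.
With one post-treatment period and weights on the simplex, it is essentially $p_e \log p \ll \sqrt{n}$.

\medskip
The argument has three parts.
\begin{enumerate}
\item We construct two models in which a factor and a noise correlation cancel.
The data have the same distribution in both, but the counterfactuals differ.
\item We select a few unit and time weight vectors that span the important factors.
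The selection is randomized, so it cannot align with the noise, whatever its correlation.
\item We estimate $b_e$ by the value of a zero-sum game played with the selected weights.
\end{enumerate}
Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:rate} states the minimax theorem and Section~\ref{sec:sketch} explains its proof.
Section~\ref{sec:effects} turns to inference and to an estimator that is easy to compute. Complete proofs are in the appendix.

\section{Related Work}
\label{sec:related}

\subsection{Regression with error in variables}

Sparse regression with noisy covariates is well understood under restricted eigenvalue conditions \citep{loh2012,belloni2017},
including for some dependent errors \citep{rudelson2017}. Low rank panels violate these conditions.
\citet{hirshberg2021}, our starting point, replaces them with gaussian width bounds for least squares over a convex set.
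We use his model and notation. He does not prove lower bounds.
\citet{dang2026} find minimax rates under isotropic measurement error for a different target, the regression on the noisy covariates.
Our lower bound develops the classical observation that gaussian latent variables can be confused with gaussian errors \citep{reiersol1950}.

Our upper bound borrows several tools. We select weights with the exponential mechanism of \citet{mcsherry2007}.
That such selection limits overfitting is the central idea of adaptive data analysis \citep{dwork2015,russo2020,zrnic2023}.
The candidates come from the majorizing measures theorem \citep{talagrand2014},
and the selected vectors approximate a barycentric spanner \citep{awerbuch2008}.
The min-max value of a doubly robust objective is used in off-policy evaluation by \citet{jiang2020}.

\subsection{Panel Data with Weak Factors}

\citet{bai2021} impute missing blocks under strong factors, and \citet{bai2023} study principal components with weaker loadings.
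\citet{choi2023} and \citet{yan2024} give inference, the latter with matching lower bounds,
for independent noise and factors that stand above it.
The closest minimax result we know is that of \citet{zhu2019}, for one missing entry and independent gaussian noise.
He bounds the entries of the signal rather than the weights, and in his class weak factors rule out consistency.
\citet{armstrong2022} give intervals for panel regression coefficients that are robust to weak factors.

For weighting estimators, \citet{benmichael2021} bound the bias from imbalance and overfitting,
and \citet{ferman2021} and \citet{arkhangelsky2023} give conditions under which bias vanishes.
Synthetic difference in differences \citep{arkhangelsky2021} uses both unit and time weights.
Its normality theorem allows serial correlation, and assumes $n \asymp p$,
$n_e p_e \max(n_e,p_e)\log^2 p \ll p$, and a nearly unbiased oracle.
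Example~\ref{ex:diffuse} shows that, logarithms aside, this cubic sample size condition is necessary for every estimator
once weak factors and correlation along either dimension are allowed.

\section{The Minimax Rate}
\label{sec:rate}

\subsection{Setting}
\label{sec:setting}

Throughout, $c$ is a universal constant that may change from line to line,
$g$ is a standard gaussian vector, and $\sigma_k(A)$ is the $k$th largest singular value of $A$.
For a bounded set $T$, we write
\[ \norm{z}_T = \sup_{t \in T}\abs{t'z}, \qquad \width(T) = \E\norm{g}_T, \qquad \rad(T) = \sup_{t \in T}\norm{t}, \]
and $\bar T$ for the closed convex hull of $T \cup -T$.
The sets $\Theta \subseteq \R^p$ and $\Lambda \subseteq \R^n$ are compact and convex with radii $\rho > 0$ and $\kappa > 0$.
We assume that each has diameter at least its radius; only the lower bound uses this.

\paragraph{Noise.}
A vector $\xi$ is $\sigma$-subgaussian if $\E e^{a'\xi} \le e^{\sigma^2\norm{a}^2/2}$ for all $a$. We assume the following.
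\begin{itemize}
\item[(N1)] $\E\varepsilon = 0$, and $\E\exp\set{\phi(\varepsilon) - \E\phi(\varepsilon)} \le e^{\Gamma^2/2}$
for every $\phi$ that is $\Gamma$-Lipschitz in Frobenius norm.
\item[(N2)] $\varepsilon_e$ is the sum of a $\gamma_e$-subgaussian vector, which may depend on $\varepsilon$ in any way,
and a vector that is $\sigma_e$-subgaussian conditional on $\varepsilon$.
The same holds for $\nu$ with $\gamma_\nu$ and $\sigma_\nu$.
The scalar $\nu_e$ is $\sigma_\tau$-subgaussian for $\sigma_\tau = \sigma_e\sigma_\nu$.
\end{itemize}
Condition (N1) sets the scale. It holds for every centered gaussian matrix whose entries have a covariance of operator norm at most one,
and for centered $1$-Lipschitz images of these. No independence is needed.
The parameter $\gamma_e$ bounds serial correlation and $\gamma_\nu$ bounds cross-sectional correlation;
taking $\gamma_e=\sigma_e$ and $\gamma_\nu=\sigma_\nu$ leaves both unrestricted.
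All four parameters are known upper bounds, which we take to satisfy
\[ \kappa \le \gamma_e \le \sigma_e \quad \text{ and } \quad \rho \le \gamma_\nu \le \sigma_\nu. \]
Our rate is built from two quantities,
\begin{equation}
\label{eq:Delta}
r = \sigma_e\rho + \sigma_\nu\kappa \quad \text{ and } \quad
\Delta^2 = \kappa\gamma_e\width^2(\Theta) + \rho\gamma_\nu\width^2(\Lambda).
\end{equation}

\paragraph{Signal.}
For an integer $R \ge 1$ and a number $s \ge 0$, we assume the following.
\begin{itemize}
\item[(S1)] Equation \eqref{eq:weights} holds for some $\theta^\star \in \Theta$ and $\lambda^\star \in \Lambda$.
\item[(S2)] $A$ has rank at most $R$ or, more generally, $\kappa\rho\,\sigma_{R+1}(A) \le \Delta$.
\item[(S3)] $A$ has \emph{strength} at least $s$: every $z$ in its column space with $\norm{z}_\Lambda < s$ lies in $A\bar\Theta$.
\end{itemize}
Strength is symmetric in the two sets (Lemma~\ref{lem:dual}), and (S3) is vacuous for $s=0$.
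For Euclidean balls, strength is $\kappa\rho$ times the smallest nonzero singular value of $A$.
For a single factor $A = u\mu'$, it is $\norm{u}_\Lambda\norm{\mu}_\Theta$.
We write $\calP_s$ for the class of models \eqref{eq:model} satisfying all five conditions.

\subsection{The Estimator}
\label{sec:estimator}

Lemma~\ref{lem:dictionary} provides finite symmetric sets $D_0, D_1, \ldots \subseteq \R^p$ with
\begin{equation}
\label{eq:dictionary}
\rad(D_j) \le c\rho 2^{-j/2} \quad \text{ and } \quad \log\abs{D_j} \le c2^j \width^2(\Theta)/\rho^2,
\end{equation}
whose union has a closed convex hull $\Theta^+$ containing $\Theta$. Define $F_0,F_1,\ldots$ and $\Lambda^+$ from $\Lambda$ in the same way.
For a matrix $T \in D_j^R$, meaning one with $R$ columns taken from $D_j$, we measure how well its columns reproduce the rest of $D_j$ by
\[ f_X(T) = \max_{t \in D_j}\ \min_{\alpha \in [-1,1]^R}\ \norm{X(t - T\alpha)}_{\Lambda^+}. \]
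Given a tolerance $S > 0$ and $v \ge 1$, draw $\hat T_j \in D_j^R$ for each $j$ with probability proportional to
\[ \exp\set{-\beta_j f_X(T)} \quad \text{ where } \quad \beta_j = (R\log\abs{D_j} + j + v)/S. \]
Let $\hat\Theta$ be the closed convex hull of $\bigcup_j \hat T_j[-1,1]^R$.
Draw $\hat L_k \in F_k^R$ and form $\hat\Lambda$ in the same way from $X'$, with all draws independent given $X$. Then set
\begin{equation}
\label{eq:game}
\hat b(S,v) = \min_{\theta \in 2\hat\Theta}\ \max_{\lambda \in 2\hat\Lambda}\ \set{\lambda' y + x_e'\theta - \lambda' X\theta}.
\end{equation}

We choose the tolerance by Lepski's method, so that $s$ need not be known.
Let $I$ be the least nonnegative integer with $2^{-I}\Delta \le r$. For $i = 0,\ldots,I$, put
\[ v_i = v + I - i, \qquad S_i = 2^i c_1 R(\Delta + \kappa\rho\sqrt{v_0}), \qquad U_i = c_2R^3(2^{-i}\Delta + vr), \]
where $c_1$ and $c_2$ are large universal constants.
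Intersect the intervals $\hat b(S_i,v_i) \pm U_i$ in order, stopping before the intersection becomes empty.
Our estimator $\hat b_e$ is the midpoint of what remains.

\subsection{Formal Results}

\begin{theorem}
\label{thm:main}
Consider the setting of Section~\ref{sec:setting}.
\begin{enumerate}
\item[(i)] Let $v \ge 1$. For every $s \ge 0$ and every model in $\calP_s$, with probability at least $1 - ce^{-v}$,
\[ \abs{\hat b_e - b_e} \le cR^4\set*{vr + \frac{\Delta^2}{\max(\Delta,s)}}. \]
\item[(ii)] For every $s \ge 0$ and every estimator $\tilde b_e$, there is a model in $\calP_s$ in which, with probability at least $1/4$,
\[ \abs{\tilde b_e - b_e} \ge \frac{1}{c}\set*{r + \frac{\Delta^2}{\max(\Delta,s)}}. \]
It can be taken to have one factor and gaussian noise with independent columns or independent rows.
\end{enumerate}
\end{theorem}

For bounded $R$, the two bounds match, with no logarithmic gap.

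\begin{example}[Diffuse weights]
\label{ex:diffuse}
Let the last row and column of \eqref{eq:model} average $n_e \le n$ periods and $p_e \le p$ units
of a panel whose noise is gaussian with covariance of norm at most one.
Then we may take $\gamma_e = \sigma_e = n_e^{-1/2}$ and $\gamma_\nu = \sigma_\nu = p_e^{-1/2}$.
Let $\Theta$ and $\Lambda$ be balls of radius $p^{-1/2}$ and $n^{-1/2}$, the norms of uniform weights. Both widths are of order one, so
\[ r = (n_e p)^{-1/2} + (n p_e)^{-1/2} \quad \text{ and } \quad \Delta \asymp (n n_e)^{-1/4} + (p p_e)^{-1/4}. \]
For one treated cell, strong factors ($s \asymp 1$) give the familiar rate $n^{-1/2} + p^{-1/2}$.
We get the same rate with $s = 0$ if $\varepsilon_e$ and $\nu$ are independent of $\varepsilon$,
as we may then take $\gamma_e = \kappa$ and $\gamma_\nu = \rho$.
With neither assumption, the rate is $n^{-1/4} + p^{-1/4}$.
\end{example}

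\begin{example}[The simplex]
\label{ex:simplex}
Take one post-treatment period, so $\sigma_e = 1$, and $p_e$ treated units, so $\sigma_\nu = p_e^{-1/2}$.
For an integer $m$ with $p_e \le m \le p/2$, let $\Theta$ consist of the weights in $[0,1/m]^p$ that sum to one.
Let $\Lambda$ be the ball of radius $n^{-1/2}$. Then $\rho = m^{-1/2}$, $\width^2(\Theta) \asymp \log(ep/m)$, and
\[ \Delta^2 \asymp \gamma_e\log(ep/m)/\sqrt{n} + \gamma_\nu/\sqrt{m}. \]
\end{example}

\begin{remark}
The factor $R^4$ is not claimed to be sharp, and \eqref{eq:game} is not practical, as the sets $D_j$ are exponentially large.
Theorem~\ref{thm:sc} removes both drawbacks in the design of Example~\ref{ex:simplex}.
We do not know whether the rate can be attained in polynomial time in general.
\end{remark}

\section{Proof Sketch}
\label{sec:sketch}

We explain the term $\width(\Theta)\sqrt{\kappa\gamma_e}$ in $\Delta$. The other term is its transpose.

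\subsection{The Lower Bound}
Let $A = u\mu'$, where $u$ is a unit vector and the loadings $\mu_j$ are independent $N(0,h^2)$.
If the factor takes the value $\ell$ after treatment, it contributes $h^2\ell$ to the covariance between $x_{ej}$ and $u'X_{\cdot j}$.
Serial correlation can cancel this when $h^2\abs{\ell} \lesssim \gamma_e$, and then the sign of $\ell$ cannot be learned.
Weights in $\Theta$ can give the treated unit a loading of order $h\width(\Theta)$, so $b_e$ is uncertain by $\abs{\ell}h\width(\Theta)$.
Subject to $\abs{\ell} \lesssim \kappa$, this is largest at $h^2 \asymp \gamma_e/\kappa$.
The worst factor is therefore often easy to detect. For one treated cell in an $n \times n$ panel,
its singular value is $n^{3/4}$, whereas the noise has norm $n^{1/2}$.

\subsection{The Upper Bound}
Pretend that $\Theta$ consists of $e^H$ vectors of norm $\rho$, where $H = \width^2(\Theta)/\rho^2$.
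If we pick one, $t$, using $X$, then $\varepsilon_e't$ can be as large as $\gamma_e\rho\sqrt{H}$.
But to come within $S$ of the best score, it suffices to sample at inverse temperature $H/S$.
The score is $\kappa\rho$-Lipschitz in $X$, so the log-probabilities are $(H\kappa\rho/S)$-Lipschitz.
Lemma~\ref{lem:selection} lets us replace $\sqrt{H}$ by this constant.
Overfitting thus costs $\kappa\gamma_e\width^2(\Theta)/S$, and factors missed by the selection cost $S$.
These balance at $S \asymp \Delta$. If all factors have strength $s \gg \Delta$, we can take $S \asymp s$ and miss none.

\section{Inference on Treatment Effects}
\label{sec:effects}

\subsection{A Necessary and Sufficient Condition}

An oracle who knew $b_e$ would estimate $\tau$ with error $\nu_e$. We now say when this can be matched.
Limits are along arbitrary sequences of settings, and $a \ll b$ means $a/b \to 0$.

\begin{corollary}
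\label{cor:iff}
Suppose that $R$ is bounded and $r \ll \sigma_\tau$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Delta^2/\max(\Delta,s) \ll \sigma_\tau$.
\item[(b)] Some estimator satisfies $\hat\tau - \tau = \nu_e + o_P(\sigma_\tau)$ uniformly over $\calP_s$.
\item[(c)] There are statistics $\hat\tau$ and $\hat\sigma > 0$ such that $\hat\sigma = O_P(\sigma_\tau)$ and
$(\hat\tau - \tau)/\hat\sigma$ tends to $N(0,1)$ in law,
both uniformly over the gaussian models in $\calP_s$ in which $\nu_e$ has variance $\sigma_\tau^2$.
\end{enumerate}
\end{corollary}

In Example~\ref{ex:diffuse}, $r \ll \sigma_\tau$ means that $n_e \ll n$ and $p_e \ll p$.
If all nonzero singular values of $A$ are known to be at least $\underline\sigma$, condition (a) is
\[ \min\set*{ \Big(\frac{n_e p_e^2}{n} + \frac{n_e^2 p_e}{p}\Big)^{1/4},\ \ \frac{\sqrt{n n_e} + \sqrt{p p_e}}{\underline\sigma} } \to 0. \]
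A small treated block needs no assumption on factor strength. For a larger one, the second term gives the exact strength required.

In Example~\ref{ex:simplex}, with $s = 0$, $n \to \infty$, and $p_e \ll m$, condition (a) is
\begin{equation}
\label{eq:simplex-iff}
p_e\log(ep/m) \ll \sqrt{n}/\gamma_e .
\end{equation}
In the same design, \citet[Corollary 3]{hirshberg2021} requires $p_e\log p \ll \min(n, \gamma_e^{-2})$ for normality around the mean of his oracle.
The two conditions essentially agree at $\gamma_e = n^{-1/2}$, so there his cannot be weakened.
With fixed autocorrelation his cannot hold, whereas \eqref{eq:simplex-iff} allows nearly $\sqrt{n}$ treated units.

\subsection{A Perturbed Synthetic Control Estimator}

In this design, least squares with a random linear term in the objective reaches the boundary.
For independent standard gaussian vectors $g_1,\ldots,g_n$, define
\begin{equation}
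\label{eq:sc}
\hat\theta = \frac{1}{n}\sum_{i=1}^n \theta_{Lg_i} \quad \text{ where } \quad
\theta_z = \argmin_{\theta \in \Theta}\ \set*{\tfrac12\norm{X\theta - y}^2 + \tfrac{n}{2}\norm{\theta}^2 - z'\theta}.
\end{equation}
This takes $n$ convex programs and returns weights in $\Theta$.
Perturbing an objective in this way is familiar from privacy \citep{chaudhuri2011} and online learning \citep{abernethy2014};
our bound on the derivative of the averaged solution follows an idea in the latter.

\begin{theorem}
\label{thm:sc}
Suppose that (S1) holds, with $\Lambda$ the ball of radius $\kappa = \sigma_e/\sqrt{n}$,
and that $\sigma_{R+1}(A) \le \sqrt{n}$ for some $1 \le R \le \sqrt{n}\,\sigma_e/\gamma_e$.
Suppose that the noise is centered and jointly gaussian, and that the covariances of $(\varepsilon, \nu/\sigma_\nu)$,
$\E[\varepsilon_e \mid \varepsilon,\nu]$, and $\varepsilon_e$ have norms at most $1$, $\gamma_e^2$, and $\sigma_e^2$. Put
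\[ \zeta = \width(\Theta)\sqrt{\kappa\gamma_e}/\sigma_\tau, \qquad \eta = \zeta^{1/3} + \zeta, \qquad L = \eta^2 n\sigma_\nu^2/\width(\Theta). \]
Then $\hat\tau = y_e - x_e'\hat\theta$ satisfies
\[ \norm{\hat\tau - \tau - \nu_e}_{L_2} \le c\sigma_\tau\set*{\zeta^{1/3} + \zeta + (\rho/\sigma_\nu)^{1/2} + (R/n)^{1/2}}. \]
\end{theorem}

Here $\zeta^2 \le \Delta^2/\sigma_\tau^2 \le \zeta^2 + \rho/\sigma_\nu$.
So under the hypotheses of Corollary~\ref{cor:iff} with $s = 0$, condition (a) says that $\zeta \to 0$,
and \eqref{eq:sc} gives valid inference whenever any method does.
The constant does not depend on $R$. The theorem allows $\sqrt{n}$ factors under arbitrary autocorrelation, and $o(n)$ when there is none.

\subsection{Understanding the Assumptions}

Condition (S1) says that the treated unit is a mixture of the controls and that the post-treatment period is a mixture of earlier ones.
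It takes the place of an assumption that an oracle is unbiased, and it involves neither exchangeability nor stationarity.
The bound $\norm{\lambda^\star} \le n^{-1/2}$ puts $a_e$ in the most favorable case of the typicality measure of \citet{hirshberg2021}.

The lower bound uses a noise covariance that is well conditioned but need not be stationary.
It does not rule out faster rates when the covariance follows a model that can be learned, such as an autoregression.
Finally, statement (b) reduces inference to the oracle's problem, which still requires the variance of $\nu_e$.
Estimating it takes more structure, such as independent treated units. Otherwise, the bound $\sigma_\tau$ gives conservative intervals.

\newpage
\appendix

\section{A Refined Upper Bound}

The upper bound in Theorem~\ref{thm:main} follows from a bound for each fixed tolerance.

\begin{proposition}
\label{prop:fixed}
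Let $v \ge 1$ and $S \ge c_1R(\Delta + \kappa\rho\sqrt{v})$. In every model in $\calP_s$, with probability at least $1 - ce^{-v}$,
\[ \abs{\hat b(S,v) - b_e} \le cR^4\Delta^2/S + cR^3vr + 6RS \cdot 1\set{4S > s}. \]
\end{proposition}

\section{Proof of the Minimax Rate}

Sections~\ref{sec:span}--\ref{sec:game} prove Proposition~\ref{prop:fixed}.
We will often use $\kappa\rho \le r$, $\rho \le c\width(\Theta)$, and $\kappa^2\width^2(\Theta) + \rho^2\width^2(\Lambda) \le \Delta^2$.
Arguments given for $\Theta$ apply to $\Lambda$ by transposition.

\subsection{The selected weights span the signal}
\label{sec:span}

By (N1), $l'\varepsilon t$ is $\norm{l}\norm{t}$-subgaussian. By \eqref{eq:dictionary} and a union bound,
with probability at least $1 - 2e^{-v-j-k}$, all $t \in D_j$ and $l \in F_k$ satisfy
\[ \abs{l'\varepsilon t} \le c\kappa\rho\,2^{-(j+k)/2}\big(\log\abs{D_j} + \log\abs{F_k} + j + k + v\big)^{1/2}
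\le c(\Delta + \kappa\rho\sqrt{v}). \]
Sum the failure probabilities over $j$ and $k$ and take convex hulls. With probability at least $1 - ce^{-v}$,
\[ \Xi := \sup_{\lambda \in \Lambda^+,\,\theta \in \Theta^+}\abs{\lambda'\varepsilon\theta} \le c(\Delta + \kappa\rho\sqrt{v}). \]
For any matrices $M_1,M_2$ and any $T \in D_j^R$, the triangle inequality gives
\begin{equation}
\label{eq:sensitivity}
\abs{f_{M_1}(T) - f_{M_2}(T)} \le (R+1)\max_{t \in D_j}\norm{(M_1 - M_2)t}_{\Lambda^+} \le cR\kappa\rho\,2^{-j/2}\norm{M_1 - M_2},
\end{equation}
where the last norm is the operator norm. In particular, $\abs{f_X - f_A} \le (R+1)\Xi$.

Let $A_R$ be a best rank-$R$ approximation to $A$. The finite set $A_RD_j$ spans a space of dimension $d \le R$.
Choose $d$ of its elements that span a parallelepiped of maximal volume.
By Cramer's rule, every other element is a combination of these with coefficients in $[-1,1]$.
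So some $T^\circ \in D_j^R$ has $f_{A_R}(T^\circ) = 0$, and then $f_A(T^\circ) \le cR\Delta$ by \eqref{eq:sensitivity} and (S2).

Given $X$, the probability that $f_X(\hat T_j) > f_X(T^\circ) + S$ is at most $\abs{D_j}^Re^{-\beta_jS} = e^{-j-v}$.
Thus, with probability at least $1 - ce^{-v}$, for all $j$,
\[ f_A(\hat T_j) \le f_A(T^\circ) + 2(R+1)\Xi + S \le 2S, \]
provided that $c_1$ is large enough. Work on this event.
The set of $\theta$ for which some $\theta^\circ \in \hat\Theta$ has $\norm{A(\theta - \theta^\circ)}_{\Lambda^+} \le 2S$
is closed and convex and contains every $D_j$. It therefore contains $\Theta^+ \supseteq \bar\Theta$.

If $4S \le s$, we can say more. By (S3) and compactness, $A(\theta - \theta^\circ)$ then lies in $\frac12A\bar\Theta$,
so $A\bar\Theta \subseteq A\hat\Theta + \frac12A\bar\Theta$. Comparing support functions gives $A\bar\Theta \subseteq 2A\hat\Theta$.
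In either case, there are $\theta^\circ \in 2\hat\Theta$ and, by Lemma~\ref{lem:dual} and symmetry, $\lambda^\circ \in 2\hat\Lambda$ with
\begin{equation}
\label{eq:span}
\max\set*{\norm{A(\theta^\star - \theta^\circ)}_{\Lambda^+},\ \norm{A'(\lambda^\star - \lambda^\circ)}_{\Theta^+}} \le 2S \cdot 1\set{4S > s}.
\end{equation}

\subsection{The selected weights do not fit the noise}

By \eqref{eq:sensitivity}, the log-probability of each value of $\hat T_j$ is a Lipschitz function of $\varepsilon$ with constant
$\Gamma_j = cR\kappa\rho\,2^{-j/2}\beta_j$. By \eqref{eq:dictionary}, $\beta_j \le \set{cR2^j\width^2(\Theta)/\rho^2 + v}/S$.
As $S \ge R\kappa\rho$,
\[ \rho\,2^{-j/2}\Gamma_j \le cR^2\kappa\width^2(\Theta)/S + cv\rho. \]
Let $t$ be a given column of $\hat T_j$. Apply Lemma~\ref{lem:selection} to the first part of $\varepsilon_e$ in (N2).
The second part is subgaussian conditional on $\varepsilon$ and the draws. With probability at least $1 - ce^{-u}$,
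\[ \abs{\varepsilon_e't} \le c\rho\,2^{-j/2}(\gamma_e\Gamma_j + \sigma_e\sqrt{u}). \]
We take $u = v + j + \log R$.

Now let $l$ be a given column of $\hat L_k$, and let $\tilde\Gamma_k$ be the analog of $\Gamma_j$.
The log-probabilities of the pair $(\hat T_j,\hat L_k)$ are $(\Gamma_j + \tilde\Gamma_k)$-Lipschitz.
By Lemma~\ref{lem:selection}, with probability at least $1 - ce^{-u}$,
\[ \abs{l'\varepsilon t} \le c\kappa\rho\,2^{-(j+k)/2}(\Gamma_j + \tilde\Gamma_k + \sqrt{u}). \]
Here we take $u = v + j + k + 2\log R$.
By the union bound, with probability at least $1 - ce^{-v}$, all selected columns $t$ and $l$ satisfy
\begin{equation}
\label{eq:nofit}
\abs{\varepsilon_e't} + \abs{l'\nu} + \abs{l'\varepsilon t} \le cR^2\Delta^2/S + cRvr.
\end{equation}

\subsection{The value of the game}
\label{sec:game}

By \eqref{eq:weights}, the payoff in \eqref{eq:game} equals
\[ b_e - (\lambda - \lambda^\star)'A(\theta - \theta^\star) + \set{\lambda'\nu + \varepsilon_e'\theta - \lambda'\varepsilon\theta}. \]
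The set $2\hat\Theta$ lies in $2R$ times the closed symmetric convex hull of the selected columns, and so does $2\hat\Lambda$.
The term in braces is therefore at most $4R^2$ times the right side of \eqref{eq:nofit} in absolute value, uniformly.

To bound the value from above, let the minimizing player choose $\theta^\circ$.
Every $\lambda \in 2\hat\Lambda$ has $\lambda - \lambda^\star \in (2R+1)\Lambda^+$,
so by \eqref{eq:span} the middle term is at most $6RS \cdot 1\set{4S > s}$ in absolute value.
To bound the value from below, let the maximizing player choose $\lambda^\circ$ and argue in the same way.
This proves Proposition~\ref{prop:fixed}. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}

For $i < I$, we have $(I-i)r \le 2^{I-i-1}r \le 2^{-i}\Delta$. Hence $v_ir \le vr + 2^{-i}\Delta$ for all $i \le I$,
and $S_0 \le cR(\Delta + vr)$.
Let $i^\star$ be the largest $i \le I$ with $4S_i \le s$, or zero if there is none.
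If $c_2$ is large enough, the bound of Proposition~\ref{prop:fixed} for $(S_i,v_i)$ is at most $U_i$ for every $i \le i^\star$.
Indeed, its last term can be nonzero only for $i = 0$, where it is $6RS_0$.

As $\sum_i e^{-v_i} \le ce^{-v}$, with probability at least $1 - ce^{-v}$ the intervals numbered $0,\ldots,i^\star$ all contain $b_e$.
The procedure then intersects all of them, so $\abs{\hat b_e - b_e} \le 2U_{i^\star}$.
If $i^\star = I$, then $2^{-i^\star}\Delta \le r$. Otherwise $s < 8 \cdot 2^{i^\star}S_0$, and as $\Delta \le S_0$,
\[ 2^{-i^\star}\Delta \le \frac{8S_0\Delta}{\max(\Delta,s)} \le cR\set*{\frac{\Delta^2}{\max(\Delta,s)} + vr}. \]
In both cases the claim follows. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
\label{sec:lower}

Write $w = \width(\Theta)$ and $\Delta_\Theta = w\sqrt{\kappa\gamma_e}$.
By symmetry, it suffices to prove lower bounds of order $\sigma_e\rho$ and $\min(\Delta_\Theta, \Delta_\Theta^2/s)$.

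The set $\Lambda$ contains a segment of length $\kappa$. Let $u$ be its unit direction, $\lambda_0$ its midpoint, and $\ell_0 = u'\lambda_0$.
Then $\abs{\ell_0} \le \kappa$ and $\norm{u}_\Lambda \ge \kappa/2$.
For arrays $Z,Z_1,Z_2,Z_3$ of independent standard normals and a number $a$ with $\abs{a} \le 3\gamma_e/4$, we use the noise
\[ \varepsilon = Z/2, \qquad \varepsilon_e = aZ'u + \sigma_eZ_1/2, \qquad \nu = \sigma_\nu Z_2/2, \qquad \nu_e = \sigma_\tau Z_3. \]
It has independent columns and satisfies (N1) and (N2).\footnote{Dividing each block by its noise level gives a covariance of norm at most one.
So this noise arises by averaging a panel as in Example~\ref{ex:diffuse}.
Taking the signal constant within each average, and the contrasts to be independent noise, makes the disaggregated data no more informative.}
We always set $\tau = -b_e$, so $y_e$ carries no information.

\paragraph{The first bound.}
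Take $a = 0$, $\theta^\star \in \Theta$ of norm $\rho$, and $A = Mu\theta^{\star\prime}/\rho$.
For large $M$, this has strength at least $s$, and both $\lambda_0$ and $\lambda_0 + \sigma_eu/(2M)$ lie in $\Lambda$.
Under these two choices of $\lambda^\star$, the values of $b_e$ differ by $\sigma_e\rho/2$.
The distributions of the data differ only by a shift of $x_e$ by one standard deviation in one direction,
so their total variation distance is below $0.4$.
In one of the two models, then, any estimator errs by at least $\sigma_e\rho/4$ with probability at least $0.3$.

\paragraph{The second bound.}
If $w < 20\rho$, then $\Delta_\Theta \le 20\sigma_e\rho$ and the first bound suffices. Otherwise, put
\[ h = \max\set*{\sqrt{\gamma_e/\kappa},\ \frac{8s}{\kappa w}}, \qquad \ell = \frac{\gamma_e}{8h^2} \le \frac{\kappa}{8}, \qquad \mu_0 = \frac{hw}{4}. \]
Draw $\mu \sim N(0,h^2I_p)$ independently of the noise. For each choice of sign, let
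\[ A = u\mu', \quad b = \mu_0u, \quad a_e = (\ell_0 \pm \ell)\mu, \quad b_e = (\ell_0 \pm \ell)\mu_0, \quad a = \ell_0/2 \mp 2\ell h^2. \]
Note that $\abs{a} \le \kappa/2 + \gamma_e/4 \le 3\gamma_e/4$.

The marginal distribution of the data does not depend on the sign. To see this, write
\[ X'u = \mu + Z'u/2 \quad \text{ and } \quad x_e - \ell_0X'u = \pm\ell(\mu - 2h^2Z'u) + \sigma_eZ_1/2. \]
These centered vectors are jointly gaussian and uncorrelated, hence independent, and the law of each is free of the sign.
The rest of the data, $(I - uu')X$, $y$, and $y_e$, is independent of them and also free of the sign.
The two values of $b_e$ are constants. So for one of the signs, with probability at least $1/2$, a given estimator errs by at least
\[ \ell\mu_0 = \frac{\gamma_ew}{32h} = \min\set*{\frac{\Delta_\Theta}{32},\ \frac{\Delta_\Theta^2}{256s}}. \]

It remains to check that the model given $\mu$ is in $\calP_s$ for most $\mu$.
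For any $\theta_0 \in \Theta$, we have $\norm{g}_\Theta \le \abs{g'\theta_0} + \sup_\Theta g'\theta - \inf_\Theta g'\theta$,
so $\E\sup_\Theta g'\theta \ge (w - \rho)/2$. By gaussian concentration, the event that
\[ \inf_{\theta \in \Theta}\mu'\theta \le -\mu_0 \quad \text{ and } \quad \sup_{\theta \in \Theta}\mu'\theta \ge \mu_0 \]
fails with probability at most
\begin{equation}
\label{eq:valid}
2\exp\set*{-(w/4 - \rho/2)^2/(2\rho^2)} < 0.01.
\end{equation}
On this event, convexity gives $\theta^\star \in \Theta$ with $\mu'\theta^\star = \mu_0$, so (S1) holds with $\lambda^\star = \lambda_0 \pm \ell u$.
The strength is $\norm{u}_\Lambda\norm{\mu}_\Theta \ge \kappa hw/8 \ge s$.
For some $\mu$ in this event, the conditional probability of a large error is at least $0.49$. \qed

\section{Lemmas}

The first lemma bounds the noise in a randomly selected coordinate. It does not depend on the number of candidates.

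\begin{lemma}
\label{lem:selection}
Let $\varepsilon$ satisfy (N1). Let $\xi_T$ be finitely many $1$-subgaussian random variables, which may depend on $\varepsilon$ in any way.
Conditional on $\varepsilon$ and these variables, draw $\hat T$ with probabilities $q_T(\varepsilon)$, where each $\log q_T$ is $\Gamma$-Lipschitz.
Then for all $u \ge 0$,
\[ P\big(\abs{\xi_{\hat T}} > 2\Gamma + 2\sqrt{u}\big) \le \sqrt{2}\,e^{-u}. \]
\end{lemma}

\begin{proof}
By (N1) applied to $2\log q_T$ and Jensen's inequality, $\E q_T^2 \le \exp(2\E\log q_T + 2\Gamma^2) \le e^{2\Gamma^2}(\E q_T)^2$.
For $d = 2\Gamma + 2\sqrt{u}$, the Cauchy--Schwarz inequality gives
\[ \sum_T \E\big[q_T1\set{\abs{\xi_T} > d}\big] \le \sum_T e^{\Gamma^2}(\E q_T)\big(2e^{-d^2/2}\big)^{1/2}
= \sqrt{2}\,e^{\Gamma^2 - d^2/4} \le \sqrt{2}\,e^{-u}. \qedhere \]
\end{proof}

The second is a version of Talagrand's convex hull representation that keeps track of the radius.

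\begin{lemma}
\label{lem:dictionary}
For a compact set $\Theta$ of radius $\rho > 0$, there are finite symmetric sets $D_j$ satisfying \eqref{eq:dictionary}
such that $\Theta$ lies in the closed convex hull of their union.
\end{lemma}

\begin{proof}
Write $w = \width(\Theta)$. By the majorizing measures theorem \citep[Theorem 8.6.1]{vershynin2018},
there are sets $T_m \subseteq \Theta$ with $\abs{T_m} \le 2^{2^m}$ such that
$\sum_{m \ge 0}2^{m/2}\operatorname{dist}(\theta,T_m) \le cw$ for all $\theta \in \Theta$.
Let $m_0$ be the least nonnegative integer with $2^{m_0} \ge w^2/\rho^2$.
As $w \ge \rho\sqrt{2/\pi}$, we also have $2^{m_0} \le 2w^2/\rho^2$.
If $\theta_j$ is a nearest point to $\theta$ in $T_{m_0+j}$, then
\[ \theta = \theta_0 + \sum_{j \ge 1}(\theta_j - \theta_{j-1}) \quad \text{ and } \quad
\sum_{j \ge 1}2^{j/2}\norm{\theta_j - \theta_{j-1}} \le c2^{-m_0/2}w \le c_0\rho \]
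for a universal constant $c_0$. Let $D_0 = \pm2T_{m_0}$.
For $j \ge 1$, let $D_j$ consist of zero and the nonzero differences between $T_{m_0+j}$ and $T_{m_0+j-1}$,
rescaled to length $2c_0\rho\,2^{-j/2}$ and taken with both signs. These sets satisfy \eqref{eq:dictionary}.
The display writes $\theta$ as a combination of their elements with nonnegative coefficients summing to at most $1/2 + 1/2$.
\end{proof}

\begin{lemma}
\label{lem:dual}
$A$ has strength at least $s$ for $(\Theta,\Lambda)$ if and only if $A'$ does for $(\Lambda,\Theta)$.
\end{lemma}

\begin{proof}
Assume $s > 0$ and $A \ne 0$, as otherwise there is nothing to prove. Write $A = UV'$, where $U$ and $V$ have full column rank.
Let $K = V'\bar\Theta$ and $J = U'\bar\Lambda$, with polars $K^\circ$ and $J^\circ$.
The two conditions say that $sJ^\circ \subseteq K$ and $sK^\circ \subseteq J$. Each is the polar of the other.
\end{proof}

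\section{Proofs for Treatment Effects}

\subsection{Proof of Corollary~\ref{cor:iff}}

If (a) holds, apply Theorem~\ref{thm:main}(i) with $v \to \infty$ slowly enough that $vr \ll \sigma_\tau$.
This gives (b), which gives (c) with $\hat\sigma = \sigma_\tau$.

Suppose that (c) holds and (a) fails. Pass to a subsequence, and transpose if necessary, so that
$\min(\Delta_\Theta,\Delta_\Theta^2/s)/\sigma_\tau$ is bounded away from zero.
As $\Delta_\Theta \le \sigma_ew$ and $\sigma_e\rho \ll \sigma_\tau$, we have $w/\rho \to \infty$, so \eqref{eq:valid} tends to zero.
Consider the common marginal law of the data in the second construction of Section~\ref{sec:lower},
and let $\tau_\pm = -(\ell_0 \pm \ell)\mu_0$ be the two treatment effects.
By uniformity in (c), under this law $\hat\sigma = O_P(\sigma_\tau)$ and both $(\hat\tau - \tau_+)/\hat\sigma$ and $(\hat\tau - \tau_-)/\hat\sigma$ tend to $N(0,1)$.
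But the first exceeds the second by $2\ell\mu_0/\hat\sigma$, which is positive and bounded away from zero in probability.
So the expectations of their arctangents cannot both tend to zero, a contradiction. \qed

\subsection{Proof of Theorem~\ref{thm:sc}}

We use three standard facts about gaussian vectors.
\begin{itemize}
\item If $G$ is centered with covariance of norm at most $a^2$, then $\E\psi(G) \le \E\psi(ag)$ for every convex $\psi$, by Jensen's inequality.
\item For a standard gaussian matrix $G$ and bounded sets $U$ and $V$, Chevet's inequality \citep[Theorem 8.7.1]{vershynin2018} and concentration give
\[ \norm*{\sup_{u \in U,\,\vartheta \in V}\abs{u'G\vartheta}}_{L_2} \le c\set{\width(U)\rad(V) + \rad(U)\width(V)}. \]
\item For a standard gaussian vector $Z$ and a $C^1$ vector field $f$ with $f(Z)$ and $Df(Z)$ square integrable,
$\E(Z'f - \trace Df)^2 = \E\norm{f}^2 + \E\trace\set{(Df)^2}$ \citep{bellec2021}.
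Hence $\norm{Z'f}_{L_2} \le \norm{f}_{L_2} + 2\norm{\norm{Df}_*}_{L_2}$, where $\norm{\cdot}_*$ is the nuclear norm.
\end{itemize}

Write $w = \width(\Theta)$ and $M = \sqrt{n}\sigma_\nu$. As $\gamma_e \ge \kappa$, we have $w \le \zeta M$ and $R \le n$.
Let $\Pi$ project on the first $R$ left singular vectors of $A$, and put
\[ N = X - \Pi A, \qquad Q = \sup_{\theta \in \Theta}\norm{N\theta}, \qquad \xi = y - X\theta^\star = \nu - \varepsilon\theta^\star. \]
The covariance of $\xi$ has norm at most $2\sigma_\nu^2$, and $N - \varepsilon$ is deterministic with norm at most $\sqrt{n}$.
Also, $\width(N\Theta) = \E_g\norm{N'g}_\Theta$. By the first two facts, the quantities
$\norm{\xi}$, $\norm{\Pi\xi}$, $Q$, and $\width(N\Theta)$ have $L_2$ norms at most
\begin{equation}
\label{eq:moments}
cM, \qquad c\sqrt{R}\sigma_\nu, \qquad c(\sqrt{n}\rho + w), \qquad c\sqrt{n}w,
\end{equation}
respectively. With $\bar\theta = \E_g\theta_{Lg}$, the error to be bounded is
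\begin{equation}
\label{eq:three}
x_e'\hat\theta - b_e = \lambda^{\star\prime}A(\hat\theta - \theta^\star) + \varepsilon_e'(\hat\theta - \bar\theta) + \varepsilon_e'\bar\theta.
\end{equation}

\paragraph{The first term.}
Let $\delta = \theta_{Lg} - \theta^\star$ and $J = \norm{\Pi A\delta}$. Comparing the objective at $\theta_{Lg}$ and $\theta^\star$ gives
\[ \tfrac12\norm{X\delta}^2 \le \xi'X\delta + \tfrac{n}{2}\rho^2 + Lg'\delta
\le \norm{\Pi\xi}J + 2\norm{\xi}Q + \tfrac{n}{2}\rho^2 + 2L\norm{g}_\Theta. \]
As $J \le \norm{X\delta} + 2Q$, it follows that $J^2 \le c(\norm{\Pi\xi}^2 + \norm{\xi}Q + Q^2 + n\rho^2 + L\norm{g}_\Theta)$.
Take expectations using \eqref{eq:moments}, and note that $Lw = \eta^2M^2$ and $Mw + w^2 \le 2\eta^2M^2$. This gives
\[ \norm{J}_{L_2} \le cB \quad \text{ for } \quad B = M\set*{\eta + (\rho/\sigma_\nu)^{1/2} + (R/n)^{1/2}}. \]
As $\norm{A\delta} \le J + 2\sqrt{n}\rho$, the first term in \eqref{eq:three} has $L_2$ norm at most $c\kappa B = c\sigma_\tau B/M$.

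\paragraph{The second term.}
Given the data, this averages $n$ independent centered variables, each with variance at most $\norm{\varepsilon_e}_\Theta^2$.
Its $L_2$ norm is at most $c\sigma_ew/\sqrt{n} \le c\zeta\sigma_\tau$.

\paragraph{The third term.}
Write $W = [X,\ y/\sigma_\nu]$. There are a standard gaussian vector $Z$ and matrices with $\norm{F} \le 1$ and $\norm{C} \le \gamma_e$
such that $W - \E W = FZ$ and $\varepsilon_e - CZ$ is independent of $Z$.
Applying the third fact to $f = C'\bar\theta$,
\begin{equation}
\label{eq:stein}
\norm{\varepsilon_e'\bar\theta}_{L_2} \le 2\sigma_e\rho + 2\gamma_e\norm{\norm{D\bar\theta}_*}_{L_2},
\end{equation}
where $D\bar\theta$ is the derivative in $W$. We now compute it and check that it is square integrable.

Let $V(W,z)$ be the minimum value in \eqref{eq:sc}. The minimizer is unique and continuous, so $V$ is $C^1$, with
\[ \nabla_zV = -\theta_z \quad \text{ and } \quad \nabla_WV = (X\theta_z - y)\vartheta_z' \quad \text{ for } \quad \vartheta_z = (\theta_z, -\sigma_\nu). \]
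Gaussian integration by parts gives $\bar\theta = -L^{-1}\E_g[g\,V(W,Lg)]$.
As $\nabla_WV$ is locally bounded in $W$, uniformly in $z$, we may differentiate under the expectation.
So $\bar\theta$ is $C^1$, and by duality between the nuclear and operator norms,
\[ L\norm{D\bar\theta}_* = \sup_{\norm{O} \le 1}\ \E_g\big\langle Og,\ (X\theta_{Lg} - y)\vartheta_{Lg}'\big\rangle. \]
Here $Og$ is an $n \times (p+1)$ gaussian matrix with covariance of norm at most one,
and $\vartheta_{Lg}$ lies in a fixed set of radius at most $2\sigma_\nu$ and width at most $w + \sigma_\nu$.

Split the residual as $X\theta_{Lg} - y = \Pi A\delta + (N\delta - \xi)$.
The first part is $J$ times a vector in an $R$-dimensional unit ball.
Given the data, the second lies in a fixed set of radius at most $2Q + \norm{\xi}$ and width at most $\width(N\Theta) + Q + \norm{\xi}$.
By the Cauchy--Schwarz inequality and the first two facts,
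\[ L\norm{D\bar\theta}_* \le c\set*{(\E_gJ^2)^{1/2}(\sqrt{R}\sigma_\nu + w) + \sigma_\nu\width(N\Theta) + (Q + \norm{\xi})(w + \sigma_\nu)}. \]
By \eqref{eq:moments} and $B + w \le c(1+\zeta)M$, the right side has $L_2$ norm at most $c(1+\zeta)M(\sqrt{R}\sigma_\nu + w)$.
Substitute $L = \eta^2M^2/w$, and use $\zeta^2 = \gamma_ew^2/(\sigma_e\sqrt{n}\sigma_\nu^2)$ and $R\gamma_e \le \sqrt{n}\sigma_e$:
\[ \frac{\gamma_e}{\sigma_\tau}\norm{\norm{D\bar\theta}_*}_{L_2}
\le \frac{c(1+\zeta)}{\eta^2}\set*{\zeta\Big(\frac{R\gamma_e}{\sqrt{n}\sigma_e}\Big)^{1/2} + \zeta^2}
\le \frac{c\zeta(1+\zeta)^2}{\eta^2} \le c\eta. \]
Finally, $\sigma_e\rho \le \sigma_\tau(\rho/\sigma_\nu)^{1/2}$, so \eqref{eq:stein} is at most $c\sigma_\tau B/M$.
All three terms in \eqref{eq:three} therefore satisfy the claimed bound. \qed

\end{document}
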